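# Coulomb drag in a Wigner crystal with a finite density of pinning centers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Coulomb drag between a two-dimensional metal and a harmonic Wigner crystal, to second order in the interlayer interaction and to all orders in the pinning. The theory of Braude and Stern requires the number of impurities to be small compared with the logarithm of the system size, and predicts that drag is suppressed when the two become comparable. We resum this suppression and show that it is a voltage-divider effect of the confining potential used to read the voltage. The open-circuit transresistivity survives at a finite impurity concentration $c$, and differs from its clean value by at most $O(c)$. It does not vanish at zero temperature: we obtain a residual transresistivity proportional to the square of the pinning frequency. As $T\to0$, the thermal part of the drag contribution to the resistivity follows $\exp[-(T_0/T)^{2/3}]$ instead of $T^4$, and we find $T_0$ exactly.

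## I. Introduction

A current in one layer of a double-layer system exerts a force on the carriers of the other. The field that balances this force defines the transresistivity $\rho_D$, which is well understood when both layers are Fermi liquids [1,2]. The situation is less clear when the passive layer is a pinned Wigner crystal. That layer is an insulator, and the impurities can take up the momentum it receives.

Braude and Stern [3] treated this problem by placing the crystal in a harmonic potential of frequency $\omega_0\sim v_s/L$ and identifying the drag field with the restoring force. Here $v_s$ is the sound velocity and $L$ the sample size. They found

$$
\rho_D^{\rm BS}=\rho_0(T)\left[1-\frac{N_{\rm imp}}{2\pi\ln(L/a)}\right],\qquad N_{\rm imp}\ll\ln(L/a), \tag{1}
$$

where $\rho_0\propto T^4$ is the clean value and $a$ the lattice constant. This formula covers only a few impurities, and it suggests that a macroscopic pinned crystal shows no drag.

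Holder [4] extended the theory to a hydrodynamic active layer, describing the crystal by a translationally invariant susceptibility. The dynamics of a pinned crystal has been studied without drag [5]. Drag has also been studied in Anderson and hopping insulators [6], and in liquids containing mobile crystallites [7]. Drag that persists to low temperature is known to arise from such crystallites, from correlated disorder [8], and at third order in the interaction [9]. We know of no calculation for a crystal with a finite density of pinning centers.

We give such a calculation here. In an insulator the condition of zero dc current does not fix the field, so we impose it at a small frequency, polarization current included. The transconductivity and the conductivity of the crystal then both vanish linearly with frequency, and their ratio is finite. The same order of limits is familiar from the Hall insulator [10]. The ratio turns out to be an average of local friction coefficients, which we control using the monotonicity of phonon propagators under the addition of impurities.

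## II. The model and the problem

The active layer is a ballistic Fermi gas with density $n_1$, mass $m_1$, Fermi velocity $v_F$ and density of states $\nu=m_1/\pi\hbar^2$. Its current is carried by a Fermi sea drifting with velocity $\mathbf v=\mathbf j_1/n_1e$.

For the passive layer we use the elastic model of Refs. [3,11], regularized on a periodic square grid of $N=(L/a)^2$ sites $\mathbf x_j$, with density $n_2=a^{-2}$:

$$
H_2=\sum_j\frac{\mathbf p_j^2}{2m_2}+\frac{m_2}{2}\Big[J\sum_{\langle jk\rangle}(\mathbf u_j-\mathbf u_k)^2+\omega_0^2\sum_j\mathbf u_j^2+\kappa\sum_{p}(\mathbf u_p-\mathbf b_p)^2\Big]. \tag{2}
$$

Here $J=v_s^2/a^2$, the index $p$ runs over the impurity sites, and $\kappa>0$ is the pinning strength. The offsets $\mathbf b_p$ deform the crystal statically. They are independent and isotropic, with zero mean and variance $b^2$ per component. Reference [3] omits the coupling of this deformation to the metal, which corresponds to $b=0$.

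Each Cartesian component has the dynamical matrix

$$
h=K+\omega_0^2+V,\qquad V_j=\kappa\eta_j . \tag{3}
$$

The matrix $K$ is $-J$ times the lattice Laplacian, with eigenvalues $\omega_q^2\simeq v_s^2q^2$. The variable $\eta_j$ is one on impurity sites and zero elsewhere.

The layers interact through

$$
H_{12}=L^{-2}\sum_{\mathbf q,j}U_q\,n_{\mathbf q}\,e^{i\mathbf q\cdot\mathbf r_j},\qquad \mathbf r_j=\mathbf x_j+\mathbf u_j,\qquad U_q=U_0e^{-qd}, \tag{4}
$$

where $n_{\mathbf q}$ is the density of the metal and $d\ge a$ is the layer spacing. We make three approximations.

(a) We work to second order in $U$. At zeroth order the crystal is in thermal equilibrium and uncorrelated with the metal.

(b) We keep terms of second order in the displacements and neglect Umklapp processes.

(c) We take $v_s\ll v_F$ and $k_Fd\gg1$, so that the absorptive density response of the metal is $\chi''(q,\omega)=\nu\omega/v_Fq$.

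The first two are those of Ref. [3]. The third, appropriate to a dense metal next to a dilute crystal, is more restrictive than in that work. Transport coefficients are averaged over the offsets and over two perpendicular directions of the current.

We seek $\rho_D=-E_2/j_1$ at $j_2=0$, in the limit of low frequency, and the drag contribution $\delta\rho$ to the resistivity of the metal. We also compute the quantity of Ref. [3], $\rho_D^{\rm BS}=m_2\omega_0^2\bar u/ej_1$, where $\bar u$ is the mean displacement induced with no applied field. A bar denotes an average over sites and $\mathbb E$ an average over impurity positions. With $c=N_{\rm imp}/N$ and $n_{\rm imp}=cn_2$, we consider two limits.

- *Sparse impurities:* $L\to\infty$ with $\omega_0=2\pi v_s/L$, the choice that gives the coefficient in Eq. (1).
- *Finite concentration:* each site is pinned independently with probability $c\le1/2$. We take $L\to\infty$ and then $\omega_0\to0$.

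## III. Results

The drifting metal exerts a force $\gamma_j\mathbf v$ on the electron at site $j$, with $\gamma_j$ given by Eq. (14). Define

$$
\psi=h^{-1}\mathbf 1,\qquad 1/\bar\psi=\omega_0^2+\omega_p^2, \tag{5}
$$

where $\mathbf 1$ is the constant vector. The positive function $\psi$ is the displacement profile under a uniform force, known elsewhere as the localization landscape [12]. The frequency $\omega_p$ is the pinning frequency that fixes the static polarizability. Under approximation (a) alone, for any number, position and strength of the impurities,

$$
\rho_D=\frac{1}{e^2n_1}\frac{\overline{\psi\gamma}}{\bar\psi},\qquad
\delta\rho=\frac{n_2\,\bar\gamma}{e^2n_1^2},\qquad
\rho_D^{\rm BS}=\frac{\omega_0^2}{\omega_0^2+\omega_p^2}\,\rho_D . \tag{6}
$$

The last relation describes a capacitive voltage divider. The crystal is a voltage source with internal capacitance $n_2e^2/m_2\omega_p^2$ per square, and the confining potential is a load of capacitance $n_2e^2/m_2\omega_0^2$. Sending $\omega_0$ to zero short-circuits the source.

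For a clean crystal $\rho_D=\rho_0(T)$, and for $T\ll\hbar v_s/d$

$$
\rho_0=\frac{\pi^2}{15}\,\frac{m_1}{m_2}\,\frac{U_0^2T^4}{e^2\hbar^5v_Fv_s^5n_1}. \tag{7}
$$

This agrees with Ref. [3], including the numerical factor.

For sparse impurities, $\rho_D\to\rho_0$ for **every** arrangement with $N_{\rm imp}\ll L/a$. For random positions and $\ln N_{\rm imp}\ll\ln(L/a)$, we find, with probability tending to one,

$$
\rho_D^{\rm BS}\simeq\frac{\rho_0}{1+N_{\rm imp}/[2\pi\ln(L/a)]}. \tag{8}
$$

Equation (1) consists of the first two terms in the expansion of Eq. (8). The suppression comes entirely from the divider.

At finite concentration, for all $T$ and $\kappa$,

$$
|\rho_D-\rho_0|,\ \ \Big|\frac{n_1}{n_2}\delta\rho-\rho_0\Big|\ \le\ C\,\frac{n_{\rm imp}\,\nu U_0^2\,W\ln(2d/a)}{e^2n_1m_2v_Fv_s^2\,d},
\qquad W=T+\frac{\hbar v_s}{a}+\frac{m_2v_s^2b^2}{a^2}, \tag{9}
$$

where $C$ is a numerical constant. Thus the clean drag, and the Galilean ratio $\rho_D/\delta\rho=n_1/n_2$, survive an **extensive** number of impurities, however strong. In particular, Eq. (7) holds in the window

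$$
n_{\rm imp}(\hbar v_s)^3\,W\ln(2d/a)/d\ \ll\ T^4\ \ll\ (\hbar v_s/d)^4 .
$$

At zero temperature and small $c$, with the other parameters fixed,

$$
\rho_D(0)=\frac{\omega_p^2}{e^2n_1}\Big[-\alpha_1+\alpha_2b^2\theta^2+O\big(c^{1/3}\ln^3c^{-1}\big)\Big],\qquad
\omega_p^2\simeq\frac{4\pi v_s^2n_{\rm imp}}{\ln(1/c)} . \tag{10}
$$

The quantity $m_2Jb\,\theta$ is a weighted root-mean-square static force on an impurity, defined in Eq. (25), and $\theta=O(1/\ln c^{-1})$. The coefficients $\alpha_1>0$ and $\alpha_2$ do not depend on $c$ and are given by Eq. (29). For $d\gg a$, to leading order in $1/\Lambda$,

$$
\alpha_1=\frac{\hbar\nu U_0^2}{128\,m_2v_Fv_s^3d^2\Lambda},\qquad
\alpha_2=\frac{n_2\nu U_0^2\Lambda}{16\pi^2v_Fv_s^2d},\qquad
\Lambda=\ln\frac da+\frac{2\pi J}{\kappa}. \tag{11}
$$

The residual drag comes from elastic scattering. An impurity modifies the zero-point motion of nearby electrons and also displaces them. The resulting density modulation feels an electron-wind force [13], which polarizes the crystal. The two mechanisms give the two terms of Eq. (10), with opposite signs. The first is present even for $b=0$ and dominates as $c\to0$, so $\rho_D(0)$ is strictly negative at sufficiently small $c$.

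Finally, as $T\to0$ at fixed $c$,

$$
\ln[\delta\rho(T)-\delta\rho(0)]\simeq-\Big(\frac{T_0}{T}\Big)^{2/3},\qquad
T_0=\frac32\,\zeta\,\frac{\hbar v_s}{a}\sqrt{3\pi|\ln(1-c)|}, \tag{12}
$$

where $\zeta=2.405$ is the first zero of the Bessel function $J_0$. For small $c$ this gives $T_0\simeq11.1\,\hbar v_s\sqrt{n_{\rm imp}}$. The difference $|\rho_D(T)-\rho_D(0)|$ vanishes at least as fast, to the same exponential accuracy.

## IV. Calculation

### A. The transresistivity

#### 1. The force on one electron

Let $\mathbf X_j$ be the equilibrium position of electron $j$. For one Cartesian component of the fluctuation around it, put

$$
B_{jk}(t)=\langle\delta u_j^2\rangle+\langle\delta u_k^2\rangle-2\langle\delta u_j(t)\,\delta u_k(0)\rangle .
$$

Since $h$ is real and symmetric, $B_{jk}=B_{kj}$. The fluctuations are Gaussian, so

$$
\langle e^{i\mathbf q\cdot\mathbf r_j(t)}e^{-i\mathbf q\cdot\mathbf r_k(0)}\rangle=e^{i\mathbf q\cdot(\mathbf X_j-\mathbf X_k)}\,e^{-q^2B_{jk}(t)/2}.
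$$

Let $s(q,t)$ be the equilibrium density correlator of the metal. Its time transform is $2\hbar\chi''/(1-e^{-\hbar\omega/T})$, and the drift multiplies it by $e^{-i\mathbf q\cdot\mathbf vt}$.

We apply the Kubo formula to the force $\mathbf F_j=-\partial H_{12}/\partial\mathbf r_j$, with $H_{12}$ as the perturbation. Writing $\int_q=\int d^2q/(2\pi)^2$ and $Y_{jk}(t)=s(q,t)e^{-q^2B_{jk}(t)/2}$, we obtain

$$
\langle\mathbf F_j\rangle=-\frac1\hbar\int_q\mathbf q\,U_q^2\sum_ke^{i\mathbf q\cdot(\mathbf X_j-\mathbf X_k)}\int_0^\infty dt\,e^{-i\mathbf q\cdot\mathbf vt}\,[Y_{jk}(t)-Y_{jk}(-t)] . \tag{13}
$$

The term linear in $\mathbf v$ contains $\int_{-\infty}^\infty t\,Y\,dt=-i\hat Y'(0)$, where $\hat Y(\omega)=\int e^{i\omega t}Y\,dt$. Detailed balance, $\hat Y(-\omega)=e^{-\hbar\omega/T}\hat Y(\omega)$, gives $\hat Y'(0)=\hbar\hat Y(0)/2T$. Averaging over the direction of $\mathbf v$, we find

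$$
\gamma_j=\frac1{4T}\int_qq^2U_q^2\sum_k\cos[\mathbf q\cdot(\mathbf X_j-\mathbf X_k)]\int_{-\infty}^\infty dt\,s(q,t)\,e^{-q^2B_{jk}(t)/2}. \tag{14}
$$

This is a site-resolved version of Baym's resistivity formula [14].

The equations of motion of the crystal are linear. A slowly varying drift and field therefore displace it by $u=(m_2h)^{-1}(eE_2\mathbf 1+\gamma v)$. By the symmetry of $h$,

$$
j_2=-i\omega n_2e\,\bar u=-i\omega\frac{n_2e}{m_2}\big(eE_2\bar\psi+v\,\overline{\psi\gamma}\big). \tag{15}
$$

Setting $j_2=0$ gives the first relation in Eq. (6). Setting $E_2=0$ and evaluating $m_2\omega_0^2\bar u$ gives the third.

#### 2. Expansion in the displacements

The static deformation is $\sum_pD_{jp}\mathbf b_p$, with $D=h^{-1}V$. Its covariance is $\Xi=b^2DD^{\sf T}$. The entries of $h^{-1}$ are nonnegative, and $h\mathbf 1=(\omega_0^2+V)\mathbf 1$. Hence

$$
D_{jp}\ge0,\qquad\sum_pD_{jp}\le1,\qquad0\le\Xi_{jk}\le b^2 .
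$$

For a mode with eigenvalue $\lambda=\omega^2$, put $x=\hbar\omega/2T$ and

$$
g(\lambda)=\frac{\hbar}{2m_2\omega}\coth x,\qquad f(\lambda)=\frac{\hbar}{2m_2\omega}\,\frac{x}{\sinh^2x}. \tag{16}
$$

The equal-time covariance of the fluctuations is $g(h)$. Expanding in normal modes and using approximation (c) gives

$$
\frac1{2T}\int dt\,s(q,t)=\frac{\nu}{v_Fq},\qquad
\frac1{2T}\int dt\,s(q,t)\,\langle\delta u_j(t)\delta u_k(0)\rangle=\frac{\nu}{v_Fq}\,f(h)_{jk}.
$$

We now expand Eq. (14) to second order in the displacements. The zeroth-order term is purely Umklapp, and the term linear in the offsets averages to zero. What remains is

$$
\gamma_j=\sum_kM_{jk}\big[\Phi_{kj}-\tfrac12\Gamma_{kk}\big],\qquad \Phi=f(h)+\Xi,\qquad\Gamma=g(h)+\Xi . \tag{17}
$$

Here $M$ is translationally invariant, with eigenvalues $M(q)=n_2\nu U_q^2q^3/2v_F$. A term containing $\Gamma_{jj}$ has dropped out because $M\mathbf 1=0$. For a clean crystal $\gamma_j=a^2\int_qM(q)f(\omega_q^2)$, which defines $e^2n_1\rho_0$. Equation (7) follows from $\int_0^\infty x^4\,dx/\sinh^2x=\pi^4/30$.

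To exclude Umklapp smoothly, we confine $\mathbf q$ to the Brillouin zone and read $q$ as $\omega_q/v_s$. Then

$$
M=M'K,\qquad M'(q)=M_0\,q\,e^{-2qd},\qquad M_0=\frac{n_2\nu U_0^2}{2v_Fv_s^2}.
$$

The only singularity of $M'(q)$ is the cusp at the origin, so

$$
|M'_{jk}|\le\frac{CM_0a^2}{(|\mathbf x_j-\mathbf x_k|+d)^3},\qquad
\mu\equiv\sum_k|M'_{jk}|\ln(2+|j-k|)\le\frac{CM_0}{d}\ln\frac{2d}{a}. \tag{18}
$$

Here and below $|j-k|$ is measured in lattice units, and $C$ may change from line to line.

Since $K\psi=\mathbf 1-(V+\omega_0^2)\psi$ and $M'\mathbf 1=0$, Eqs. (6) and (17) give $e^2n_1\rho_D=I_1+I_2$, with

$$
I_1=\frac1{N\bar\psi}\sum_j\psi_j\,(M\Phi)_{jj},\qquad
I_2=\frac1{2N\bar\psi}\sum_{j,k}(V_j+\omega_0^2)\,\psi_j\,M'_{jk}\,\Gamma_{kk}. \tag{19}
$$

#### 3. A bound on the effect of the impurities

We first estimate $\omega_p$. Equation (5) is equivalent to

$$
\omega_p^2=\frac1N\min_{\bar u=1}\big[u\cdot(K+V)u+\omega_0^2|u-\mathbf 1|^2\big]. \tag{20}
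$$

The trial vectors $u=\mathbf 1$ and $u\propto\mathbf 1-\eta$ give $\omega_p^2\le c\min(\kappa,CJ)$.

Consider $I_2$. The inequality $\coth x\le1+1/x$ gives

$$
g(h)\le\frac{\hbar}{2m_2}h^{-1/2}+\frac{T}{m_2}h^{-1}.
$$

The diagonal entries of both operators increase when impurities are removed. With a single impurity at $p$, the entry $(h^{-1})_{kk}$ is at most $1/\kappa$ plus the resistance between $k$ and $p$ in a grid of conductances $J$. Therefore, for every impurity site $p$,

$$
0\le\Gamma_{kk}\le b^2+\frac C{m_2}\Big[\frac\hbar{\sqrt J}+\frac T\kappa+\frac TJ\ln(2+|k-p|)\Big].
$$

The impurity terms in $I_2$ have total weight $\overline{V\psi}/\bar\psi=\omega_p^2$. The remaining terms have weight $\omega_0^2$. They are $O(\omega_0^2\ln\omega_0^{-1})$ and vanish in both of our limits. Up to these terms,

$$
|I_2|\le C\,c\,\mu W/m_2 . \tag{21}
$$

The term $I_1$ is more delicate, because the weight $\psi_j$ and the local friction are correlated. We use Euler's product to write

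$$
P(\lambda)\equiv\frac{m_2}{T}\lambda f(\lambda)=\frac{x^2}{\sinh^2x}=\prod_{l\ge1}\Big(1+\frac{\lambda}{\epsilon_l^2}\Big)^{-2},\qquad\epsilon_l=\frac{2\pi Tl}{\hbar}.
$$

Each factor is the Laplace transform of a probability distribution. Hence $P(h)$ is an average of $e^{-\tau h}$ over a positive random variable $\tau$, with mean $\hbar^2/12T^2$. The same is true of $\tilde P(h)=\omega_0^2h^{-1}P(h)$, with the mean increased by $\omega_0^{-2}$.

The matrix $e^{-\tau h}$ is the propagator of a random walk that crosses each bond at rate $J$ and is killed at rate $\omega_0^2+V_j$. Its entries are nonnegative, its rows sum to at most one, and each entry decreases when an impurity is added. Let $\Delta P$ and $\Delta\tilde P$ be the clean values of $P(h)$ and $\tilde P(h)$ minus their actual values. Their entries are nonnegative and increase with each added impurity.

These differences are small on average. A path with $n$ jumps, translated over the whole sample, meets an impurity in a fraction at most $c(n+1)$ of its positions. The number of jumps is Poissonian with mean $4J\tau$. Let $p_\tau\le C/(1+J\tau)+1/N$ be the return probability of the free walk, which bounds all entries of its propagator. At fixed $k-j$, the site average of the decrease of $(e^{-\tau h})_{kj}$ is then at most $c(1+4J\tau)p_\tau$. The mean of $J\tau/N$ stays bounded in both limits, so

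$$
\overline{\Delta P_{kj}},\ \ \overline{\Delta\tilde P_{kj}}\ \le\ Cc . \tag{22}
$$

Now $Kh^{-1}=1-\omega_0^2h^{-1}-D^{\sf T}$, and therefore

$$
M\Phi=\frac T{m_2}M'\big[P(h)-\tilde P(h)-D^{\sf T}P(h)\big]+M'K\Xi .
$$

The entry $(D^{\sf T}P)_{kj}$ lies between $0$ and $\eta_k$. The entry $(K\Xi)_{kj}$ equals $-\omega_0^2\Xi_{kj}$ if $k$ is not pinned, and is at most $4Jb^2$ in magnitude if it is. So $(M\Phi)_{jj}$ differs from its clean value by at most

$$
y_j=\sum_k|M'_{jk}|\Big[\frac T{m_2}(\Delta P+\Delta\tilde P)_{kj}+\Big(\frac T{m_2}+4Jb^2\Big)\eta_k+\omega_0^2b^2\Big]. \tag{23}
$$

By Eq. (22), $\bar y\le Cc\,\mu W/m_2+O(\omega_0^2)$.

At finite concentration and $\omega_0>0$, the quantities involved depend only weakly on distant impurities, and site averages become expectations as $L\to\infty$. The function $y_j$ increases with every $\eta_k$, while $\psi_j=\int_0^\infty d\tau\,(e^{-\tau h}\mathbf 1)_j$ decreases. Harris's inequality [15] states that an increasing and a decreasing function of independent variables have nonpositive covariance. Thus

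$$
\mathbb E[\psi_jy_j]\le\mathbb E[\psi_j]\,\mathbb E[y_j]. \tag{24}
$$

The error in $I_1$ is therefore at most $\bar y$. With Eqs. (18) and (21), this proves Eq. (9) for $\rho_D$.

#### 4. Sparse impurities

For an arbitrary arrangement we replace Eq. (24) by $\psi_j\le\omega_0^{-2}$, which gives

$$
\psi_j/\bar\psi\le1+\omega_p^2/\omega_0^2\le1+CN_{\rm imp}.
$$

The error in $I_1$ is then $O(N_{\rm imp}^2/N)$, and $\rho_D\to\rho_0$ for $N_{\rm imp}\ll L/a$.

To obtain Eq. (8) we bound $\omega_p$ from both sides, at fixed $\kappa/J$. In Eq. (20) take

$$
u_j\propto\min_p\,\min\{1,\ \ln(1+|j-p|)/\ln R\},\qquad R=c^{-1/2}/4 .
$$

Before normalization, the mean of $u$ is $1-O(1/\ln R)$. Its elastic term is at most $2\pi J/\ln R$ per impurity, with relative error $O(1/\ln R)$. The pinning term vanishes, and the $\omega_0^2$ term is of the order of that error. Thus, for every arrangement,

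$$
\omega_p^2\le\frac{4\pi Jc}{\ln(1/c)}\,[1+o(1)] .
$$

For the opposite bound put $w=\eta/N_{\rm imp}$, and write $1=\bar u=w\cdot u-(w-\mathbf 1/N)\cdot u$. The Cauchy–Schwarz inequality gives

$$
\frac1{N\omega_p^2}\le\frac1{\kappa N_{\rm imp}}+w\cdot K^+w ,
$$

where $K^+$ is the inverse of $K$ with the zero mode removed. For random positions the off-diagonal terms have negative mean, because $K^+\mathbf 1=0$. Also $K^+_{00}=[\ln N+O(1)]/4\pi J$. Hence

$$
\mathbb E\,\omega_p^{-2}\le\frac{\ln N+O(1)}{4\pi Jc}.
$$

When $\ln N_{\rm imp}\ll\ln N$, the variable $4\pi Jc/(\omega_p^2\ln N)$ is thus always at least $1-o(1)$, and has mean at most $1+o(1)$. It therefore tends to one in probability. Since $\omega_0^2=4\pi^2J/N$, we get $\omega_p^2/\omega_0^2\simeq N_{\rm imp}/[2\pi\ln(L/a)]$, and Eq. (8) follows from Eq. (6).

#### 5. Zero temperature

We now take the infinite system at $\omega_0=0$, where $\psi$, $D$ and $g(h)$ are the monotone limits of their values at $\omega_0>0$. Constants in this subsection may depend on all parameters except $c$. Put $\ell=\ln(1/c)$.

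The quantity $\mathbb E\psi=\omega_p^{-2}$ is the mean lifetime of a walk among random traps. On the square lattice, for perfect or imperfect traps, the mean number of steps before trapping is asymptotically $\ell/\pi c$ [16]. Dividing by the jump rate $4J$ gives the expression for $\omega_p$ in Eq. (10).

Let $\mathbb E'$ be the average given an impurity at the origin, and define

$$
Q=\kappa\psi_0,\qquad t_p=(KD)_{0p},\qquad\theta^2=\frac{c}{J^2}\,\mathbb E'\Big[Q\sum_pt_p^2\Big]. \tag{25}
$$

The static force exerted by this impurity is $m_2\sum_pt_p\mathbf b_p$, and $\sum_p|t_p|\le8J$. Averaging $h\psi=\mathbf 1$ gives $c\,\mathbb E'Q=1$.

At $T=0$ we have $f=0$, and $(K\Xi)_{kj}$ vanishes unless $k$ is pinned. Equation (19) becomes

$$
\frac{e^2n_1\rho_D(0)}{\omega_p^2}=c\,\mathbb E'\sum_jM'_{0j}\Big[b^2\psi_j\sum_pt_pD_{jp}+\frac Q2\,\Gamma_{jj}\Big]. \tag{26}
$$

The bracket is bounded by $C(Q+J\psi_j)$. This bound decreases when other impurities are added, and $c\,\mathbb E'$ of it is $O(\ell)$.

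Choose $R=c^{-1/3}$. By Harris's inequality, configurations with a second impurity within distance $R$ contribute $O(\ell cR^2)$ to Eq. (26). By Eq. (18), sites with $|j|>R/2$ contribute $O(\ell/R)$. It remains to treat the neighborhood of an isolated impurity.

Let $A_j$ solve $(KA)_j=-\delta_{j0}$ with $A_0=1/\kappa$, so that $A_j=1/\kappa+[\ln|j|+O(1)]/2\pi J$. Inside the disc of radius $R$,

$$
(K\psi)_j=1-Q\delta_{j0},\qquad(KD)_{jp}=t_p\delta_{j0}.
$$

The functions $\psi_j-QA_j+|j|^2/4J$ and $D_{jp}+t_pA_j$ are therefore harmonic there. Their values at the origin are $0$ and $\delta_{p0}$, respectively.

For a discrete harmonic function $\varphi$ and $|j|\le R/2$, the difference $|\varphi_j-\varphi_0|$ is at most $C|j|/R$ times the mean of $|\varphi|$ over the disc [17]. This gives

$$
\psi_j=QA_j+r_j,\qquad D_{jp}=\delta_{p0}-t_pA_j+r_{jp}. \tag{27}
$$

On these configurations, both $cJ\,\mathbb E'|r_j|$ and $\sum_p|r_{jp}|$ are at most $C\ell|j|/R$.

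The zero-point covariance is $g(h)=(\hbar/2m_2\sqrt\pi)\int_0^\infty d\tau\,\tau^{-1/2}e^{-\tau h}$. Paths that leave the disc and return to $j$ have weight at most $C\min(R^{-2},1/J\tau)$. So, up to $O(1/R)$, the entry $g(h)_{jj}$ takes its single-impurity value. That value differs from the clean one by

$$
\delta g_j=-\frac\hbar{\pi m_2}\int_0^\infty d\epsilon\,\frac{G_\epsilon(j)^2}{1/\kappa+G_\epsilon(0)},\qquad G_\epsilon(j)=(K+\epsilon^2)^{-1}_{0j}. \tag{28}
$$

We substitute Eqs. (27) and (28) into Eq. (26). Since $\sum_{|j|<R}|M'_{0j}||j|=O(\ell)$, the remainders contribute $O(\ell^3/R)$. With $t^2=\sum_pt_p^2$, the bracket becomes

$$
Qb^2A_j(t_0-t^2A_j)+\frac Q2\Big[b^2(1-2t_0A_j+t^2A_j^2)+\delta g_j+\text{const}\Big].
$$

The terms linear in $A_j$ cancel. Restoring the omitted sites and configurations costs $O(\ell^2/R+cR^2)$, and the terms independent of $j$ then drop out. We obtain Eq. (10), with

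$$
\alpha_1=-\frac12\sum_jM'_{0j}\,\delta g_j,\qquad\alpha_2=-\frac{J^2}2\sum_jM'_{0j}A_j^2 . \tag{29}
$$

The coefficient $\alpha_1$ is positive because both $M'$ and $G_\epsilon^2$ have nonnegative Fourier transforms. Evaluating Eq. (27) at $|j|\simeq\sqrt R$ gives $\sum_p|t_p|=O(J/\ell)$ for an isolated impurity. The other configurations have weight $O(cR^2)$ in Eq. (25), so $\theta=O(1/\ell)$.

For $d\gg a$ the sums in Eq. (29) become integrals. The kernel $M'$ becomes $-M_0\partial_z\Pi_z(r)$ at $z=2d$, where $\Pi_z=z/[2\pi(z^2+r^2)^{3/2}]$. To leading order in $1/\Lambda$,

$$
\partial_z\!\int d^2r\,\Pi_zA^2=\frac{2\Lambda}{z(2\pi J)^2},\qquad\delta g(r)=-\frac{\hbar v_s}{8m_2J\Lambda r}.
$$

The second relation uses $G_\epsilon=K_0(\epsilon r/v_s)/2\pi J$ and $\int_0^\infty K_0^2(x)\,dx=\pi^2/4$, with $K_0$ the modified Bessel function. Together with $\int d^2r\,\Pi_z/r=1/z$, these give Eq. (11).

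### B. Drag contribution to resistivity

The interaction (4) conserves total momentum, so the force per unit area on the metal is $-n_2\bar\gamma\mathbf v$. Balancing it against $n_1e\,\delta E_1$ gives the second relation in Eq. (6).

The $\Gamma$ term of Eq. (17) sums to zero, leaving $\bar\gamma={\rm Tr}(M\Phi)/N$. This differs from its clean value by at most $\bar y$, which proves Eq. (9) for $\delta\rho$.

We turn to low temperatures. Constants may now depend on everything except $T$. The thermal part of the resistivity is

$$
\delta\rho(T)-\delta\rho(0)=\frac{n_2}{e^2n_1^2}\int d\mathcal N(\lambda)\,f(\lambda)\,\mathcal M(\lambda). \tag{30}
$$

Here $\mathcal N$ is the integrated density of states of $K+V$. The function $\mathcal M(\lambda)$ is the mean of $\phi\cdot M\phi$ over normalized modes $\phi$ with eigenvalue $\lambda$.

We first show that $\mathcal M$ cannot affect the exponent. From its eigenvalues, $C^{-1}K^{3/2}\le M\le CK$, so $\mathcal M\le C\lambda$. At an impurity site, $(\kappa-\lambda)\phi_p=-(K\phi)_p$. For $\lambda<\kappa/2$, using $\|K\|\le8J$, this gives

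$$
\phi\cdot V\phi\le\frac4\kappa|K\phi|^2\le\frac{32J}{\kappa}\,\phi\cdot K\phi .
$$

Hence $\phi\cdot K\phi\ge\lambda/(1+32J/\kappa)$, and Jensen's inequality gives $\mathcal M\ge C^{-1}\lambda^{3/2}$.

The softest modes live in large discs free of impurities. For independent traps of any strength on the square lattice, the mean survival probability and the density of states obey [18]

$$
\ln\mathbb E\,(e^{-\tau(K+V)}\mathbf 1)_0\simeq-2\sqrt{\lambda_0\tau},\qquad
\ln\mathcal N(\lambda)\simeq-\frac{\lambda_0}{\lambda},\qquad
\lambda_0=\pi\zeta^2J|\ln(1-c)|, \tag{31}
$$

as $\tau\to\infty$ and $\lambda\to0$. Up to powers of $\lambda$ and $T$, the function $f$ equals $e^{-\hbar\sqrt\lambda/T}$. Laplace's method applied to Eq. (30) therefore gives the exponent

$$
\min_\lambda\Big[\frac{\lambda_0}{\lambda}+\frac{\hbar\sqrt\lambda}T\Big]=\Big(\frac{27\hbar^2\lambda_0}{4T^2}\Big)^{1/3},
$$

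which is Eq. (12).

The same estimate bounds the thermal part of $\rho_D$. Equation (16) gives $0\le g-g|_{T=0}\le f$. Also $|f(h)_{jk}|\le[f(h)_{jj}+f(h)_{kk}]/2$. By Eq. (17),

$$
|\rho_D(T)-\rho_D(0)|\le C\sup_k\mathbb E[\psi_0f(h)_{kk}].
$$

Moreover $f(h)_{kk}\le(T/m_2)\psi_k$, and all moments of $\psi$ are finite by Eq. (31). Hölder's inequality then bounds the right-hand side by $C_\delta\,[\int f\,d\mathcal N]^{1-\delta}$ for any $0<\delta<1$. This integral has the exponent found above, which proves the statement following Eq. (12).

## V. Summary

We expressed the drag in a pinned harmonic crystal as an average of local friction coefficients, weighted by the displacement under a uniform force. The suppression found by Braude and Stern is the first term in the expansion of a capacitive divider, and does not affect the open-circuit transresistivity. That quantity stays close to its clean value at a small but finite density of impurities. At the lowest temperatures it saturates at a nonzero value set by elastic scattering, while the thermal part of the active-layer resistivity follows a stretched exponential.

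These results hold within the model and approximations of Sec. II. The model has no creep, so in a real sample $\rho_D$ refers to frequencies above the creep rate and below the pinning frequency. We have not treated anharmonicity, unequal longitudinal and transverse dispersions, or terms of higher order in $U$. Such terms may add powers of $T$ that mask Eq. (12) at sufficiently low temperature.
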